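\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Semiclassical scattering at all energies for one-dimensional
Schr\"odinger operators with exponentially decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $-\hbar^2\frac{d^2}{dx^2}+V$ on the real line, where $V$ is positive,
smooth, and has exponential tails. If $V$ is a single barrier, we show that the
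scattering matrix is given by one explicit formula in Gamma functions, modulo
$O(\hbar^\infty)$ and uniformly for all energies $E^2\ge0$. Its three parameters
are smooth functions of $(E^2,\hbar^2)$, and the error may be differentiated in
$E$ any number of times. For general $V$ we obtain complete expansions of the
Jost solutions, the scattering matrix and the spectral measure below the lowest
critical value. This removes the loss of $\hbar^{-1}$ per derivative from the
error terms of Costin, Donninger, Schlag and Tanveer. We also show that their
derivative bounds hold for $C^1$ potentials with exponentially monotone tails,
and that among smooth potentials of this kind our hypothesis at infinity is
necessary for the lossless expansion.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the operator
\begin{equation}\label{eq:H}
H(\hbar)=-\hbar^2\frac{d^2}{dx^2}+V(x)+\hbar^2Y(x),\qquad x\in\R,
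\end{equation}
for small $\hbar>0$. The potential $V$ is positive, and near $\pm\infty$ both $V$
and $Y$ are smooth functions of $e^{-\kappa_\pm|x|}$ that tend to zero. We want to
describe the scattering data at energy $E^2$, and their derivatives in $E$,
uniformly in $E$ and $\hbar$. The WKB method breaks down at the top of the
potential, where two turning points merge, and at $E=0$, where the turning points
escape to infinity.

The threshold $E=0$ was analyzed by Costin, Donninger, Schlag and Tanveer
\cite{CDST}. For small $E$ they write the Jost solutions at $x=0$, the scattering
matrix and the spectral measure in terms of amplitudes, phases and errors $A$ that
satisfy
\begin{equation}\label{eq:loss}
|\partial_E^\ell A(E;\hbar)|\le C_\ell\hbar^{-\ell}.
\end{equation}
The amplitudes and phases are not made explicit in their theorems. We determine
them, expand to all orders, remove the loss in \eqref{eq:loss}, and for a single
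barrier cover the whole spectrum.

The closest other results known to us are the following. Away from $E=0$, the
scattering matrix of an analytic barrier was computed by Ramond \cite{Ra}, and the
barrier top was treated through a Weber normal form by R.~Costin, Park and Schlag
\cite{CPS}. In the variable $e^{-\kappa_+x}$ the threshold is the coalescence of a
turning point with a double pole. For analytic coefficients and one turning point,
Boyd and Dunster \cite{BD} and Dunster \cite{Du90,Du25} give complete expansions
in Bessel functions for that configuration. Sussman \cite{Su} obtains
differentiable expansions in the smooth category at a fixed transition point.
Stucker \cite{St} proves resolvent bounds near the threshold by complex scaling.
Corrections to the WKB tunneling rate at the base of a barrier were derived
formally in \cite{EFMT}. What is new here is a single formula valid through all
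of these regimes, for smooth potentials, with no loss under differentiation at the
threshold.

\subsection{Waves on a Schwarzschild--de Sitter background}
The motivation in \cite{CDST} is the wave equation outside a black hole at large
angular momentum $\ell$, see \cite{DSS}. For a subextremal Schwarzschild--de Sitter
black hole let $F(\rho)=1-2M/\rho-\Lambda_c\rho^2/3$, with positive zeros
$\rho_-<\rho_+$, and let $dx=d\rho/F$. Separation of variables leads to
\eqref{eq:H} with
\[
\hbar^{-2}=\ell(\ell+1),\qquad V=F/\rho^2,\qquad Y=FF'/\rho,\qquad
\kappa_\pm=|F'(\rho_\pm)|.
\]
The only critical point of $V$ is a nondegenerate maximum at $\rho=3M$. Hence
Corollary~\ref{cor:gamow} gives the greybody factors as $\ell\to\infty$, uniformly
in the frequency $E/\hbar$. We do not treat the inverse square tail of the
Schwarzschild potential.

\subsection{Notations and conventions}
Fix $\kappa_\pm>0$. Let $X=[-\infty,\infty]$, with $e^{-\kappa_\pm|x|}$ as smooth
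coordinate near $\pm\infty$, and let $\I$ be the space of real smooth functions on
$X$ that vanish at both ends. Note that $\partial_x$ maps real smooth functions on
$X$ into $\I$. We call $V\in\I$ \emph{admissible} if it is positive on $\R$ and its
zeros at $\pm\infty$ are simple.\footnote{For $\kappa_\pm=1$ this is the setting of
\cite{CDST}. Simplicity of the zeros is not listed in Theorem~1.1 there, but it is
assumed in the proof, see \cite[Section~2.2]{CDST}.} A \emph{barrier} is an
admissible $V$ with exactly one critical point in $\R$, which is nondegenerate.

A function is $O(\hbar^\infty)$ if it and each of its derivatives in the variables
other than $\hbar$ is $O(\hbar^N)$ for every $N$, uniformly on the stated domain. A
\emph{symbol} is a function $\sigma$ with an expansion
$\sigma\sim\sum_{j\ge0}\hbar^j\sigma_j$, where the $\sigma_j$ are smooth and
independent of $\hbar$, and the $N$-th remainder is $O(\hbar^N)$ with all
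derivatives. In particular $|\partial_E^\ell\sigma|\le C_\ell$. The letter $\sigma$
may denote a different symbol at each occurrence. Smoothness at $z=\infty$ means
smoothness in $1/z$. We put
\[
k=\frac E\hbar,\qquad \nu_\pm=\frac{2E}{\kappa_\pm\hbar},\qquad
W(u,v)=uv'-u'v .
\]

\subsection{The scattering matrix}
The Jost solutions are defined by $H(\hbar)f_\pm=E^2f_\pm$ and
$f_\pm\sim e^{\pm ikx}$ as $x\to\pm\infty$. As in \cite{CDST}, the transmission and
reflection amplitudes are defined by $\overline{f_-}=tf_++rf_-$. They determine the
scattering matrix. With $W=W(f_-,f_+)$ we have
\[
t=2ik/W,\qquad r=W(\overline{f_-},f_+)/W .
\]
Define the tunneling action $S(E)=\int_\R(V-E^2)_+^{1/2}dx$ and the function
\[
\W(\nu_-,\nu_+,\Lambda)=\frac{\Gamma(1-i\nu_-)\,\Gamma(1-i\nu_+)}
{\Gamma\big(\frac12-\frac i2(\nu_-+\nu_+)+i\Lambda\big)\,
 \Gamma\big(\frac12-\frac i2(\nu_-+\nu_+)-i\Lambda\big)} .
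\]
Our main result says that every barrier scatters like an exactly solvable one.

\begin{theorem}\label{thm:main}
Let $V$ be a barrier and $Y\in\I$. There are $\hbar_0>0$ and real smooth functions
$\lambda>0$, $\theta_-$, $\theta_+$ of
$(E^2,\hbar^2)\in[0,\infty]\times[0,\hbar_0^2]$ such that, with
$\Lambda=\lambda/\hbar$,
\begin{align}
t(E;\hbar)&=-\frac{2ik}{\sqrt{\kappa_-\kappa_+}}\,
\frac{e^{ik(\theta_--\theta_+)}}{\W(\nu_-,\nu_+,\Lambda)}\,[1+O(\hbar^\infty)],
\label{eq:t}\\
r(E;\hbar)&=e^{2ik\theta_-}\,
\frac{\W(-\nu_-,\nu_+,\Lambda)}{\W(\nu_-,\nu_+,\Lambda)}+O(\hbar^\infty),
\label{eq:r}
\end{align}
uniformly for all $E\in\R$. The function
$\Sigma(E,\hbar)=\pi\lambda-\pi|E|(\kappa_-^{-1}+\kappa_+^{-1})$ satisfies
$\Sigma(E,0)=S(E)$ if $E^2\le\max V$, and $\Sigma(E,0)<0$ otherwise.
\end{theorem}

\begin{corollary}\label{cor:gamow}
Under the same assumptions, uniformly for $E\ge0$,
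\[
|t(E;\hbar)|^2=\frac{(1-e^{-2\pi\nu_-})(1-e^{-2\pi\nu_+})}{1+e^{2\Sigma/\hbar}}
\,[1+O(\hbar^\infty)].
\]
For $0\le E^2\le\max V$, replacing $\Sigma$ by $S(E)$ causes a relative error
$O(\hbar)$.
\end{corollary}

We comment on these statements.
\begin{itemize}
\item The denominator is that of Kemble's formula \cite{Ke}. The numerator is the
threshold correction. For a black hole, $2\pi\nu_\pm$ is the frequency divided by
the Hawking temperature of the corresponding horizon.
\item The error in \eqref{eq:t} is relative, although $t$ may be exponentially
small. The error in \eqref{eq:r} is absolute. At a fixed energy above the barrier,
\eqref{eq:r} says only that $r=O(\hbar^\infty)$.
\item The constants in Theorems~\ref{thm:main} and \ref{thm:jost} are uniform on
compact sets of potentials, see Remark~\ref{rem:unif}. So $V$ may depend
continuously on $\hbar$, as in \cite{CDST}.
\end{itemize}

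\subsection{The Jost solutions and the spectral measure}
Now let $V$ be any admissible potential, and let $E_0>0$ be such that $E_0^2$ is
smaller than every critical value of $V$ on $\R$. For $0<E\le E_0$ there are exactly
two turning points $x_-(E)<x_+(E)$. Put
\begin{gather*}
S_\pm(x,E)=\pm\int_x^{x_\pm}\sqrt{V-E^2}\,dy,\qquad
T_\pm(E)=\pm Ex_\pm\pm\int_{x_\pm}^{\pm\infty}\big(E-\sqrt{E^2-V}\big)\,dy,\\
\Phi_\pm(x,E)=S_\pm+\frac{\pi E}{\kappa_\pm}
+i\Big[T_\pm+\frac{2E}{\kappa_\pm}\Big(\log\frac{2E}{\kappa_\pm}-1\Big)\Big].
\end{gather*}
The spectral measure of \cite{CDST} is, on the diagonal,
$e(x,x,E;\hbar)=\im[f_-(x)f_+(x)/W]$.

\begin{theorem}\label{thm:jost}
Let $V$ be admissible, $Y\in\I$, and let $J$ be a compact interval on which
$V>E_0^2$. Then $\Phi_\pm$ extends smoothly to $J\times[-E_0,E_0]$, and on this set
\begin{align}
f_\pm&=\sqrt{\frac{\kappa_\pm}{4\pi}}\;\hbar^{\frac12-i\nu_\pm}\,\Gamma(1-i\nu_\pm)\,
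(V-E^2)^{-\frac14}e^{\Phi_\pm/\hbar}\,[1+\hbar\sigma],\label{eq:f}\\
f_\pm'&=\mp\hbar^{-1}\sqrt{V-E^2}\,f_\pm\,[1+\hbar\sigma].\label{eq:fp}
\end{align}
Consequently, for $0\le E\le E_0$ and $x\in J$,
\begin{align*}
t&=-2\pi i\sqrt{\nu_-\nu_+}\;\prod_\pm
\frac{\hbar^{i\nu_\pm}e^{-\Phi_\pm/\hbar}}{\Gamma(1-i\nu_\pm)}\;[1+\hbar\sigma],\\
r&=\hbar^{2i\nu_-}\frac{\Gamma(1+i\nu_-)}{\Gamma(1-i\nu_-)}\,
e^{-2i\im\Phi_-/\hbar}\,[1+\hbar\sigma],\\
e(x,x,E;\hbar)&=-\frac{\hbar}{4\sqrt{V-E^2}}\sum_\pm
(1-e^{-2\pi\nu_\pm})\,e^{-2S_\pm/\hbar}\,[1+\hbar\sigma].
\end{align*}
\end{theorem}

This sharpens Theorems~1.1--1.3 of \cite{CDST}. All derivatives of $\Phi_\pm$ and
of the symbols are bounded uniformly in $\hbar$, so the Gamma factor carries the
entire loss \eqref{eq:loss}. That factor does produce a loss: for $\ell\ge2$,
\eqref{eq:f} gives
\[
\partial_E^\ell\log f_+\big|_{E=0}
=(\ell-1)!\,\zeta(\ell)\Big(\frac{2i}{\kappa_+\hbar}\Big)^\ell+O(\hbar^{-1}).
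\]

\subsection{The hypothesis at infinity}
It remains to ask whether $V$ has to be a smooth function of $e^{-\kappa_\pm|x|}$.
For \eqref{eq:loss} it does not. For \eqref{eq:f} it does.

\begin{theorem}\label{thm:rough}
Let $Y=0$. Let $V\in C^1(\R)$ be positive, with $\pm V'\le-\kappa_0V$ for
$\pm x\ge a$, where $a,\kappa_0>0$. Let $0<E_0^2<\min_{|x|\le a}V$.
\begin{enumerate}
\item For small $\hbar$, $W$ has no zeros in
$\Omega=\{|\re E|\le E_0,\ |\im E|\le\kappa_0\hbar/8\}$. For real $|E|\le E_0/2$,
\[
f_\pm(0)=e^{\Psi_\pm/\hbar},\qquad
f_\pm'(0)=\mp\hbar^{-1}\sqrt{V(0)-E^2}\,f_\pm(0)[1+\hbar\varepsilon_\pm],
\]
where $\re\Psi_\pm\gtrsim1$ and
$|\partial_E^\ell\Psi_\pm|+|\partial_E^\ell\varepsilon_\pm|
\le C^{\ell+1}\ell!\,\hbar^{-\ell}$.
\item Suppose also that $V\in C^\infty(\R)$, and let $\kappa>0$. The limit
\[
\phi(E)=\lim_{\hbar\to0}\hbar\log
\Big|\frac{f_+(0,E;\hbar)}{\Gamma(1-2iE/(\kappa\hbar))}\Big|
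\]
exists for $0<|E|\le E_0$. It extends smoothly across $E=0$ if and only if, near
$+\infty$, $V$ is a smooth function of $e^{-\kappa x}$ with a simple zero.
\end{enumerate}
\end{theorem}

Part (1) applies, for instance, to $e^{-x^2}$ and to $(2+\sin x)/\cosh x$.

To prove Theorem~\ref{thm:main} we deform $V$ into a hypergeometric potential. A
suitable change of the coupling constant makes the deformation, to infinite order
in $\hbar$, an infinitesimal Liouville--Green transform, and such a transform
changes the scattering data only by phases. This is Moser's path method \cite{Mo}.
Changes of variable and model parameters that are power series in $\hbar$ are
familiar from WKB theory, see e.g.\ \cite{AKT}. Since the remainder is
$O(\hbar^\infty)$, polynomial a priori bounds suffice to control it. We begin with
these.

\section{Preliminary estimates}

We write the equation as $u''=(Q-k^2)u$ and set
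\[
g=e^{-ikx}f_+,\qquad \mu=g'/g,\qquad n_\pm=f_\pm'/f_\pm .
\]
Then $g''+2ikg'=Qg$, and $g$ solves the Volterra equation
\begin{equation}\label{eq:volt}
g(x)=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}\,Q(y)g(y)\,dy .
\end{equation}
If $Q=O(e^{-cx})$, then $g$ is holomorphic in $\im k>-c/2$. For the families
considered below and fixed $\hbar$, the functions $g-1$, $g'$ and their derivatives
in the parameters decay exponentially as $x\to\infty$. All statements about $f_+$
have mirror images for $f_-$.

\subsection{A monotonicity formula}
The following identity is of Sonin type. It is a one-dimensional form of the
red-shift estimate \cite{DR}.

\begin{lemma}\label{lem:red}
Let $Q>0$ be $C^1$ on $[x_1,\infty)$, with $-Q'/Q$ bounded below by a positive
constant near $+\infty$. Suppose that $w:=-Q'/Q+4\im k\ge0$ on $[x_1,\infty)$. Then
for $y\ge x\ge x_1$,
\[
|g(x)|\ge1,\qquad |\mu(x)|\le\sqrt{Q(x)},\qquad
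|g(y)|\le|g(x)|\Big[1+\Big(\int_x^\infty\frac Qw\Big)^{\frac12}\Big].
\]
\end{lemma}

\begin{proof}
The equation gives $(|g'|^2)'=Q(|g|^2)'+4\im k\,|g'|^2$, and hence
$(|g|^2-|g'|^2/Q)'=-w|g'|^2/Q$. Near $+\infty$ we have $-Q'/Q\ge c$ for some
$c>\max(0,-2\im k)$, so \eqref{eq:volt} shows that $g'=O(Q)$. Therefore
\[
|g(x)|^2=1+\frac{|g'(x)|^2}{Q(x)}+\int_x^\infty w\,\frac{|g'|^2}{Q}.
\]
The first two bounds follow at once. For the third, estimate $\int_x^\infty|g'|$ by
the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The forbidden region}

\begin{lemma}\label{lem:forb}
Let $Q=\hbar^{-2}V+Y$, where $V,Y\in C^1$ are real, $V>0$ and $|Y|+|Y'|\lesssim V$.
Suppose that $V>E_0^2$ on $[x_0,x_1]$ and $V'\le-\kappa_0V$ on $[x_1,\infty)$. Let
$\Omega$ be as in Theorem~\ref{thm:rough}. For small $\hbar$ and $E\in\Omega$, $f_+$
has no zeros on $[x_0,\infty)$, and
\[
n_+=-\hbar^{-1}\sqrt{V-E^2}+O(1)\quad\text{on }[x_0,x_1].
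\]
If $V$ and $Y$ are smooth, then $\hbar n_+$ is a symbol on
$[x_0,x_1]\times[-E_0,E_0]$.
\end{lemma}

\begin{proof}
Choose $x_1<x_2<x_3$ with $V>E_0^2$ on $[x_0,x_3]$. Lemma~\ref{lem:red} applies with
$w\ge\kappa_0/4$. It shows that $f_+\ne0$ on $[x_1,\infty)$, that
$n_+(x_2)=O(\hbar^{-1})$, and that $|f_+(x_3)|\lesssim\hbar^{-1}|f_+(x_2)|$. On
$[x_0,x_3]$,
\[
(|f_+|^2)''\ge2\re(Q-k^2)|f_+|^2\gtrsim\hbar^{-2}|f_+|^2 .
\]
If $(|f_+|^2)'(x_2)\ge0$, then $|f_+(x_3)|\gtrsim e^{c/\hbar}|f_+(x_2)|$, which is
impossible. By convexity, $|f_+|$ is therefore decreasing on $[x_0,x_2]$.

For a $C^1$ function $p$ with $\re p\ge c>0$, put $d=n_++p/\hbar$ and
$\mathcal R=Q-k^2+p'/\hbar-p^2/\hbar^2$. The Riccati equation for $n_+$ reads
$d'=(p/\hbar-n_+)d+\mathcal R$. Thus
\begin{equation}\label{eq:ric}
d(x)=\mathcal E(x,x_2)d(x_2)-\int_x^{x_2}\mathcal E(x,y)\mathcal R(y)\,dy,\qquad
\mathcal E(x,y)=\frac{f_+(y)}{f_+(x)}\,e^{-\frac1\hbar\int_x^yp},
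\end{equation}
and $|\mathcal E(x,y)|\le e^{-c(y-x)/\hbar}$. For $p=\sqrt{V-E^2}$ we have
$\mathcal R=O(\hbar^{-1})$. This gives $d=O(\hbar^{-1})$ on $[x_0,x_2]$ and $d=O(1)$
on $[x_0,x_1]$.

Now let $V,Y$ be smooth. Apply the above with a slightly larger $E_0$. By Cauchy's
estimates, for real $|E|\le E_0$ and $x_0\le x\le y\le x_2$, each $E$-derivative of
$n_+(x)$ and of $f_+(y)/f_+(x)$ is bounded by a power of $\hbar^{-1}$. The equation
$p^2-\hbar p'=V+\hbar^2Y-E^2$ has a formal solution $\sum\hbar^jp_j$ with
$p_0=\sqrt{V-E^2}$ and smooth $p_j$. If $p$ is a Borel sum of it, then
$\mathcal R=O(\hbar^\infty)$. By \eqref{eq:ric}, all $E$-derivatives of $d$ are
$O(\hbar^N)$ on $[x_0,x_1]$ for every $N$. The $x$-derivatives are controlled by the
differential equation for $d$.
\end{proof}

\subsection{Polynomial bounds for a barrier}
Call a function \emph{tempered} if its $\ell$-th derivative in $E$ is bounded by
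$C_\ell\hbar^{-N_\ell}(1+|x|)^{N_\ell}$ for every $\ell\ge0$, uniformly for $E\in\R$.

\begin{proposition}\label{prop:poly}
Let $V$ be a barrier, $Y\in\I$, and $Q=e^{-\tau(E)}\hbar^{-2}V+Y$, where $\tau$ is
real and $|\tau^{(\ell)}|\le C_\ell$ for all $\ell\geq0$. For small $\hbar$ we have
$W\ne0$ for all real $E$, and the functions $G=f_-f_+/W$ and $f_+/W$ are tempered.
The constants depend on $\tau$ only through the $C_\ell$, and are uniform on compact
sets of such $(V,Y)$.
\end{proposition}

\begin{proof}
Fix the value of $E$ at which the derivatives are to be estimated. For small
$\hbar$, $Q$ has a unique maximum at a bounded point $x_m$, and
\[
-\sgn(x-x_m)\,Q'/Q\gtrsim\min(1,|x-x_m|).
\]
The point $x_m$ is held fixed when we differentiate in $E$. To lighten the notation
we take $x_m=0$.

\emph{Step 1: one side of the barrier.} Lemma~\ref{lem:red} gives $|f_+|\ge1$ and
$|\mu|\lesssim\hbar^{-1}e^{-\kappa_+x/2}$ for $x\ge0$. It also gives
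\begin{equation}\label{eq:ratio}
|f_+(y)|\lesssim\hbar^{-2}|f_+(x)|,\qquad 0\le x\le y .
\end{equation}
Indeed, $\int_\hbar^\infty Q/w\lesssim\hbar^{-2}|\log\hbar|$, and on $[0,\hbar]$ the
bound on $\mu$ shows that $|f_+|$ changes by a bounded factor. Let
$\mu_\ell=\partial_E^\ell\mu$. Differentiating $\mu'+\mu^2+2ik\mu=Q$ and integrating
from $+\infty$, we find for $\ell\geq1$
\[
\mu_\ell(x)=-\int_x^\infty\frac{f_+(y)^2}{f_+(x)^2}
\Big[\partial_E^\ell Q-\frac{2i\ell}{\hbar}\mu_{\ell-1}
-\sum_{0<j<\ell}\binom\ell j\mu_j\mu_{\ell-j}\Big](y)\,dy .
\]
By induction, $|\mu_\ell|\le C_\ell\hbar^{-N_\ell}e^{-\kappa_+x/2}$ for $x\ge0$. We have
\[
\frac{f_+(x)}{f_+(y)}=\exp\Big(ik(x-y)+\int_y^x\mu\Big),\qquad
\frac1{f_+(x)}=\exp\Big(-ikx+\int_x^\infty\mu\Big).
\]
Together with \eqref{eq:ratio} and $|f_+|\ge1$, this shows that both functions are
tempered for $0\le y\le x$.

\emph{Step 2: the Wronskian.} Put $\Delta=n_+(0)-n_-(0)=1/G(0)$. We use a Morawetz
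multiplier to show that $|\Delta|\gtrsim\hbar$. Choose a smooth nondecreasing $m$
with $m(x)=x$ on $[0,1]$ and $m=m_\infty$ on $[2,\infty)$. For $u=f_+/f_+(0)$ let
\[
\mathcal M=m\big(|u'|^2+(k^2-Q)|u|^2\big)+m'\re(\bar uu')-\tfrac12m''|u|^2 .
\]
Then
\[
\mathcal M'=2m'|u'|^2-(mQ'+\tfrac12m''')|u|^2 .
\]
For small $\hbar$ this is nonnegative on $[0,\infty)$, and on $[0,1]$ it is
$\gtrsim|u'|^2+x^2|u|^2$. Since $u(0)=1$, it follows that
$\mathcal M(\infty)-\mathcal M(0)\gtrsim1$. Here $\mathcal M(0)=\re n_+(0)$. Also
$\im(\overline{f_+}f_+')=k$, so that
$\mathcal M(\infty)=2m_\infty k^2|f_+(0)|^{-2}=2m_\infty k\im n_+(0)$. Adding the
mirror inequality, we obtain
\[
2m_\infty k\im\Delta-\re\Delta\gtrsim1 .
\]
Hence $|\Delta|\gtrsim(1+|k|)^{-1}$. Lemma~\ref{lem:red} also gives
$|\Delta|\ge2|k|-2\sqrt{Q(0)}$. The two bounds imply $|\Delta|\gtrsim\hbar$, and in
particular $W\ne0$. By Step~1, $\Delta-2ik$ is tempered. Therefore $G(0)$ is tempered.

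\emph{Step 3: all $x$.} Since $(f_-/f_+)'=-W/f_+^2$, we have for $x\ge0$
\[
G(x)=G(0)\frac{f_+(x)^2}{f_+(0)^2}-\int_0^x\frac{f_+(x)^2}{f_+(y)^2}\,dy .
\]
This and its mirror image show that $G$ is tempered. Finally, $f_+(x)/W$ equals
$G(x)/f_-(x)$ for $x\le0$, and $\frac{f_+(x)}{f_+(0)}\frac{G(0)}{f_-(0)}$ for $x\ge0$.
\end{proof}

\section{The normal form reduction}

In this section $V$ is a barrier. A translation only changes $\theta_\pm$ by a
constant, so we assume that the maximum of $V$ is at $x=0$.

\subsection{The comparison operator}
We use a potential from Natanzon's hypergeometric family \cite{Na}. For
$\kappa_-=\kappa_+$ it is the symmetric Eckart barrier. The next lemma is proved in
Appendix~\ref{app:hyp}.

\begin{lemma}\label{lem:model}
There are a barrier $U$ with maximum $U(0)=(\kappa_-^{-1}+\kappa_+^{-1})^{-2}$, a
function $Y_0\in\I$ and real constants $\theta^0_\pm$ with the following property.
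For $Q=\Lambda^2U+Y_0$, $\Lambda>0$, and real $k$,
\[
W=-\sqrt{\kappa_-\kappa_+}\,e^{ik(\theta_+^0-\theta_-^0)}\,\W(\nu_-,\nu_+,\Lambda),
\qquad
r=e^{2ik\theta_-^0}\frac{\W(-\nu_-,\nu_+,\Lambda)}{\W(\nu_-,\nu_+,\Lambda)} .
\]
Moreover, if $\lambda>0$ and $\lambda^2U(0)\ge E^2$, then
\begin{equation}\label{eq:action}
\int_\R(\lambda^2U-E^2)_+^{1/2}dx=\pi\lambda-\pi|E|(\kappa_-^{-1}+\kappa_+^{-1}).
\end{equation}
\end{lemma}

For $0\le s\le1$ put
\[
V_s=(1-s)U+sV,\qquad Y_s=(1-s)Y_0+sY .
\]
Each $V_s$ is a barrier with maximum at $0$.

\subsection{The infinitesimal Liouville--Green transform}
For real $b\in C^\infty(X)$ let $b_\pm=b(\pm\infty)$ and
\[
\cL b=2(Q-k^2)b'+Q'b-\tfrac12b''' .
\]
This is the variation of $Q$ under the Liouville--Green transforms generated by the
vector field $b\,\partial_x$.

\begin{lemma}\label{lem:var}
Let $Q\in\I$ depend smoothly on $s$, and let $k$ be real and fixed. Suppose that
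$W\ne0$ and $\partial_sQ=\cL b+R$ with $R\in\I$. Then
\[
\frac{\partial_sW}{W}=-ik(b_+-b_-)-\int_\R RG\,dx,\qquad
\partial_sr=-2ikb_-r-2ik\int_\R R\,\frac{f_+^2}{W^2}\,dx .
\]
\end{lemma}

\begin{proof}
Let $u$ be $f_-$ or $\overline{f_-}$. We have
$W(u,\partial_sf_+)'=(\partial_sQ)uf_+$, and $W(u,\partial_sf_+)$ vanishes at
$+\infty$. With the mirror statement this gives
\[
\partial_sW(u,f_+)=-\int_\R(\partial_sQ)\,uf_+\,dx .
\]
For any two solutions $u,v$, differentiation shows that
\[
uv\,\cL b=\Big[b\big((Q-k^2)uv-u'v'\big)+\tfrac12b'(uv)'-\tfrac12b''uv\Big]' .
\]
Take $v=f_+$. The bracket tends to $ikb_+W(u,f_+)$ at $+\infty$. At $-\infty$ it
tends to $ikb_-W(u,f_+)$ if $u=f_-$, and to $-ikb_-W(u,f_+)$ if $u=\overline{f_-}$.
The case $u=f_-$ is the first formula. The quotient rule then gives
\[
\partial_sr=-2ikb_-r-W^{-1}\int_\R Rf_+(\overline{f_-}-rf_-)\,dx ,
\]
and $\overline{f_-}-rf_-=tf_+=2ikf_+/W$.
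\end{proof}

\subsection{The transport equation}
Write $z$ and $h$ for variables that play the roles of $E^2$ and $\hbar^2$. If
$Q=h^{-1}V_s+Y_s$ and $k^2=z/h$, then $\cL=h^{-1}L_0+L_1$, where
\[
L_0b=2(V_s-z)b'+V_s'b,\qquad L_1b=2Y_sb'+Y_s'b-\tfrac12b''' .
\]
Note that $L_1b$ vanishes at $x=\pm\infty$ whenever $b$ is smooth on $X$. Let
$\mathcal P=[0,1]_s\times[0,\infty]_z$.

\begin{lemma}\label{lem:transport}
Let $F\in C^\infty(X\times\mathcal P)$ be real and vanish at $x=\pm\infty$. There are
real functions $b$ and $\gamma$, with $(1+z)b\in C^\infty(X\times\mathcal P)$ and
$\gamma\in C^\infty(\mathcal P)$, such that
\[
L_0b+\gamma V_s=F .
\]
Moreover $\gamma=0$ for $z\ge z_1$, where $z_1$ does not depend on $F$.
\end{lemma}

\begin{proof}
Let $M_s=V_s(0)$ and
\[
y=\sgn(x)\sqrt{1-V_s(x)/M_s},\qquad \epsilon=1-z/M_s\le1 .
\]
Since $V_s$ is a barrier, $x\mapsto y$ is a diffeomorphism of $X$ onto $[-1,1]$,
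smooth in $s$. The derivative $y'=\partial_xy$ is positive on $\R$ and has simple
zeros at $\pm\infty$. We compute
\[
L_0=2M_sy'D_\epsilon,\qquad D_\epsilon=(\epsilon-y^2)\partial_y-y .
\]
Thus we must solve $D_\epsilon b=\phi-\gamma\phi_0$, where $\phi=F/(2M_sy')$ and
$\phi_0=V_s/(2M_sy')$ are smooth on $[-1,1]\times\mathcal P$, and $\phi_0>0$.

Lemma~\ref{lem:A} provides smooth $B_\phi$ and $\beta_\phi$ with
$D_\epsilon B_\phi=\phi-\beta_\phi$ for $|\epsilon|\le1$. By \eqref{eq:beta},
$\beta_{\phi_0}>0$ for $0\le\epsilon\le1$, and hence for
$-\epsilon_1\le\epsilon\le1$ with some $\epsilon_1\in(0,1)$. In this range a solution is
\[
\gamma=\beta_\phi/\beta_{\phi_0},\qquad b=B_\phi-\gamma B_{\phi_0}.
\]
For $\epsilon<0$ a solution is
\[
\gamma=0,\qquad
b=-\frac1{\sqrt{y^2-\epsilon}}\int_0^y\frac{\phi(u)}{\sqrt{u^2-\epsilon}}\,du ,
\]
and here $zb$ is smooth at $z=\infty$. The equation is linear and contains no
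derivative in $\epsilon$. So the two solutions can be glued by a partition of unity
in $\epsilon$.
\end{proof}

\subsection{Construction of the deformation}

\begin{proposition}[Normal form reduction]\label{prop:nf}
There are real functions $b(x,s,z,h)$ and $\gamma(s,z,h)$, defined for $0\le h\le1$,
such that $(1+z)b$ and $\gamma$ are smooth, $\gamma=0$ for $z\ge z_1$, and
\begin{equation}\label{eq:nf}
h^{-1}(V-U-\gamma V_s)+Y-Y_0=(h^{-1}L_0+L_1)b+R .
\end{equation}
Here $(1+z)R/V$ is smooth on $X\times\mathcal P\times[0,1]$ and vanishes to infinite
order at $h=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transport} we can solve successively
\begin{gather*}
L_0b_0+\gamma_0V_s=V-U,\qquad L_0b_1+\gamma_1V_s=Y-Y_0-L_1b_0,\\
L_0b_j+\gamma_jV_s=-L_1b_{j-1}\quad(j\ge2).
\end{gather*}
Put $b=\sum\chi_j(h)h^jb_j$ and $\gamma=\sum\chi_j(h)h^j\gamma_j$. Here
$\chi_0=\chi_1=1$, and the other $\chi_j$ are cutoffs equal to $1$ near $h=0$. Then
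\eqref{eq:nf} holds with
\[
R=\sum_{j\ge1}(\chi_{j+1}-\chi_j)h^jL_1b_j .
\]
Each $(1+z)L_1b_j/V$ is smooth. As in Borel's lemma, let the supports of the $\chi_j$
shrink so fast that the series for $(1+z)b$, $\gamma$ and $(1+z)R/V$ converge in
$C^\infty$. Every term of the last series vanishes near $h=0$.
\end{proof}

\section{The scattering matrix and the spectral measure}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:gamow}}
Given $E$ and $\hbar$, define $\tau(s)$ by
\[
\partial_s\tau=\gamma(s,e^\tau E^2,e^\tau\hbar^2),\qquad\tau(1)=0 .
\]
Since $\gamma$ is bounded, $\tau$ exists on $[0,1]$ for $\hbar\le\hbar_0$ and is
bounded. It vanishes for $E^2\ge z_1$, and it is a smooth function of
$(s,E^2,\hbar^2)\in[0,1]\times[0,\infty]\times[0,\hbar_0^2]$. Put
\[
z(s)=e^\tau E^2,\qquad h(s)=e^\tau\hbar^2,\qquad Q_s=h(s)^{-1}V_s+Y_s .
\]
Then $z(s)/h(s)=k^2$ does not depend on $s$. The potential $Q_1$ is the given one,
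and
\[
Q_0=\Lambda^2U+Y_0,\qquad \Lambda=\lambda/\hbar,\qquad \lambda:=e^{-\tau(0)/2}.
\]
By \eqref{eq:nf} we have $\partial_sQ_s=\cL b+R$, with $b$ and $R$ evaluated at
$(s,z(s),h(s))$. Define
\[
\theta_\pm(s)=\theta_\pm^0-\int_0^sb_\pm\,ds',\qquad \theta_\pm=\theta_\pm(1).
\]
The functions $\lambda$ and $\theta_\pm$ have the asserted smoothness.
Proposition~\ref{prop:poly} applies to $Q_s$ uniformly in $s$, and
Lemma~\ref{lem:var} gives
\begin{align*}
\partial_s\log\big(e^{-ik(\theta_+(s)-\theta_-(s))}W\big)&=-\int_\R RG\,dx,\\
\partial_s\big(e^{-2ik\theta_-(s)}r\big)
&=-2ik\,e^{-2ik\theta_-(s)}\int_\R R\,\frac{f_+^2}{W^2}\,dx .
\end{align*}
The functions $G$, $f_+/W$ and $e^{\pm2ik\theta_-(s)}$ are tempered, while
\[
|\partial_E^\ell R|\le C_{\ell,N}\hbar^N(1+E^2)^{-1}V(x)
\]
for all $\ell$ and $N$. Both right-hand sides are therefore $O(\hbar^\infty)$,
uniformly for $E\in\R$. Integrating over $s$ and using Lemma~\ref{lem:model}, we
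obtain \eqref{eq:r} and
\begin{equation}\label{eq:W}
W=-\sqrt{\kappa_-\kappa_+}\,e^{ik(\theta_+-\theta_-)}\,\W(\nu_-,\nu_+,\Lambda)\,
[1+O(\hbar^\infty)] .
\end{equation}
This is \eqref{eq:t}.

To compute $\Sigma(E,0)$, set $\hbar=0$ and $q_s=e^{-\tau(s)}V_s-E^2$. Then
$q_0=\lambda^2U-E^2$, $q_1=V-E^2$, and the equation for $b_0$ becomes
\[
\partial_sq_s=2q_sb_0'+q_s'b_0 .
\]
At $x=0$ this reads $\partial_sq_s(0)=2b_0'(0)q_s(0)$, so the sign of $\max q_s$ does
not depend on $s$. If it is negative, then $\lambda^2U(0)<E^2$, which means
$\Sigma(E,0)<0$. If it is positive and $E\ne0$, then
\[
\partial_s\int(q_s)_+^{1/2}dx=\int_{q_s>0}\big(\sqrt{q_s}\,b_0\big)'dx=0 ,
\]
and \eqref{eq:action} gives $\Sigma(E,0)=S(E)$. The cases $E=0$ and $E^2=\max V$
follow by continuity. This proves the theorem.

For the corollary put $\nu=(\nu_-+\nu_+)/2$. The identities
$|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$ and $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ show
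that the main term of \eqref{eq:t} has squared modulus
\[
\frac{\sinh\pi\nu_-\,\sinh\pi\nu_+}{\cosh\pi(\Lambda+\nu)\cosh\pi(\Lambda-\nu)}
=\frac{(1-e^{-2\pi\nu_-})(1-e^{-2\pi\nu_+})}
{(1+e^{-2\pi(\Lambda+\nu)})(1+e^{2\Sigma/\hbar})} .
\]
Here $e^{-2\pi(\Lambda+\nu)}=O(\hbar^\infty)$. Finally $\Sigma=S(E)+O(\hbar^2)$ for
$E^2\le\max V$. \qed

\subsection{Proof of Theorem~\ref{thm:jost}}
It suffices to treat $f_+$. Write $\kappa=\kappa_+$ and $\nu=\nu_+$. The set
$\{V>E_0^2\}$ is an interval. After enlarging $J$ we may assume that $J=[x_0,x_1]$ and
$V'<0$ on $[x_1,\infty)$. Then \eqref{eq:fp} is Lemma~\ref{lem:forb}.

Let $c=x_1-1$. Choose a barrier $\tilde V$ and a function $\tilde Y$, both even about
$c$, that agree with $V$ and $Y$ on $[x_1,\infty)$. We mark the associated quantities
by a tilde. Then $\tilde f_+=f_+$ on $[x_1,\infty)$ and
$\tilde f_-(x)=e^{-2ikc}\tilde f_+(2c-x)$. Hence
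\begin{equation}\label{eq:even}
\tilde W=2e^{-2ikc}\,\tilde n_+(c)\,\tilde f_+(c)^2 .
\end{equation}
We apply \eqref{eq:W} to $\tilde W$. Since $E_0^2<\max\tilde V$, Theorem~\ref{thm:main}
shows that $\hbar(\Lambda\pm\nu)\gtrsim1$ for $|E|\le E_0$ and small $\hbar$. So we may
insert Stirling's series, which can be differentiated term by term, for
$\Gamma(\frac12-i\nu\pm i\Lambda)$. The terms containing $\log\hbar$ add up to
$-2i\nu\log\hbar$, and we get
\[
\tilde W=\hbar^{-2i\nu}\,\Gamma(1-i\nu)^2e^{\sigma/\hbar}.
\]
By Lemma~\ref{lem:forb}, $\hbar\tilde n_+$ is a symbol on $[c,x_1]$ with nonvanishing
leading term. Thus \eqref{eq:even} gives
$\tilde f_+(c)=\hbar^{\frac12-i\nu}\Gamma(1-i\nu)e^{\sigma/\hbar}$. The sign of the
square root is constant by continuity and has been absorbed into $\sigma$. Now
integrate $\tilde n_+$ from $c$ to $x_1$, and $n_+$ from $x_1$ to $x\in J$. We obtain
\begin{equation}\label{eq:pre}
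f_+=\hbar^{\frac12-i\nu}\,\Gamma(1-i\nu)\,e^{\Psi_0/\hbar+\Psi_1}[1+\hbar\sigma],
\end{equation}
where $\Psi_0$ and $\Psi_1$ are smooth on $J\times[-E_0,E_0]$ and independent of
$\hbar$.

To identify $\Psi_0$ and $\Psi_1$, fix $E\in(0,E_0]$ and $x\in J$. The classical
connection formula at a simple turning point \cite[Ch.~11, \S3]{Ol} states that, as
$\hbar\to0$,
\[
f_+=e^{-i\pi/4}E^{\frac12}(V-E^2)^{-\frac14}e^{(S_++iT_+)/\hbar}[1+o(1)] .
\]
It applies on $[x,\infty)$ because $V$, $Y$ and their derivatives decay exponentially.
By Stirling's formula,
\[
\hbar^{\frac12-i\nu}\Gamma(1-i\nu)=e^{-i\pi/4}\sqrt{\frac{4\pi E}\kappa}\,
\exp\Big(-\frac{\pi E}{\kappa\hbar}
-\frac{2iE}{\kappa\hbar}\Big(\log\frac{2E}\kappa-1\Big)\Big)[1+o(1)] .
\]
Comparison with \eqref{eq:pre} shows that $e^{(\Psi_0-\Phi_+)/\hbar+\Psi_1}$ converges
to $\sqrt{\kappa/4\pi}\,(V-E^2)^{-1/4}$. This forces $\Psi_0=\Phi_+$ and determines
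$e^{\Psi_1}$ for $E>0$. The remaining values of $E$ follow from
$f_+(x,-E)=\overline{f_+(x,E)}$ and continuity. This proves \eqref{eq:f}.

The formulas for $t$, $r$ and $e$ now follow from
\[
t=\frac{2ik}{f_-f_+(n_+-n_-)},\qquad
r=\frac{\overline{f_-}}{f_-}\,\frac{n_+-\overline{n_-}}{n_+-n_-},\qquad
e=-k\,\frac{|f_-|^{-2}+|f_+|^{-2}}{|n_+-n_-|^2},
\]
where the last identity uses $\im n_\pm=\pm k|f_\pm|^{-2}$. \qed

\begin{remark}\label{rem:unif}
Both proofs are uniform when $(V,Y)$ ranges over a compact subset of $\I\times\I$ on
which the hypotheses hold. Indeed, the coordinate $y$ depends continuously on $V$, the
solution operator of Lemma~\ref{lem:A} is continuous and linear, and Borel cutoffs can
be chosen in common for a bounded family. Near a given $V^0$, the barrier $\tilde V$ can
be chosen continuously, by adding to $\tilde V^0$ the even extension of a cutoff of
$V-V^0$. The potentials of \cite{CDST} form a continuous curve
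$[0,\hbar_0]\ni\hbar\mapsto V(\cdot;\hbar)\in\I$. They are therefore covered, with the
actions computed from $V(\cdot;\hbar)$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:rough}}
(1) Apply Lemma~\ref{lem:forb} on $[0,a]$ and Lemma~\ref{lem:red} on $[a,\infty)$. They
show that $\varepsilon_+$ and
\[
\Psi_+=\hbar\Big(ika-\int_a^\infty\mu\,dx-\int_0^an_+\,dx\Big)
\]
are holomorphic and uniformly bounded on $\Omega$. Since $|g(a)|\ge1$, we have
$\re\Psi_+\ge\int_0^a\re\sqrt{V-E^2}\,dx-O(\hbar)\gtrsim1$. The same holds for $f_-$,
and so $W=f_-f_+(n_+-n_-)\ne0$. Cauchy's estimates give the derivative bounds.

(2) Fix $0<E\le E_0$, let $x_+>a$ be the right turning point, and let $\delta>0$ be small.
On $[x_++\delta,\infty)$ the quantity $|f_+'|^2+(k^2-Q)|f_+|^2$ increases to $2k^2$. Hence
$1\le|f_+|\le C_\delta$ there. On $[x_+-\delta,x_++\delta]$, Lemma~\ref{lem:red} shows that
$\log|f_+|$ changes by $O(\delta/\hbar)$. On $[0,x_+-\delta]$ we use Lemma~\ref{lem:forb}
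with $E$ in place of $E_0$. Letting first $\hbar\to0$ and then $\delta\to0$, we find
$\hbar\log|f_+(0)|\to S_+(0,E)$. Therefore
\[
\phi(E)=S_+(0,|E|)+\pi|E|/\kappa .
\]
This function is even. By Whitney's theorem \cite{Wh}, it is smooth across $0$ if and
only if it is a smooth function of $z=E^2\ge0$.

Let $v_0=V(a)$, let $x(v)$ be the inverse of $V|_{[a,\infty)}$, and write
$-x'(v)=(\kappa v)^{-1}+j(v)$. Then $j$ is smooth on $(0,v_0]$. Since
\[
\int_z^{v_0}\frac{\sqrt{v-z}}{\kappa v}\,dv+\frac{\pi\sqrt z}\kappa
=\frac2\kappa\Big(\sqrt{v_0-z}+\sqrt z\,\arcsin\sqrt{z/v_0}\Big)
\]
is smooth at $z=0$, the function $\phi$ differs by a smooth function of $z$ from
\[
A(z)=\int_z^{v_0}\sqrt{v-z}\,j(v)\,dv .
\]
If $j$ is smooth on $[0,v_0]$, then $A$ is smooth on $[0,v_0)$. Conversely, suppose that
$A$ is smooth on $[0,v_0)$. Abel's inversion formula reads
\[
\pi\int_v^{v_0}j=-2\int_v^{v_0}\frac{A'(z)}{\sqrt{z-v}}\,dz .
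\]
Split the right-hand side by a cutoff and substitute $z=v+u^2$ in the part away from
$v_0$. This shows that $j$ is smooth at $0$. Finally, $j$ is smooth at $0$ if and only if
$x(v)+\kappa^{-1}\log v$ is. That holds if and only if $e^{-\kappa x}$ is a smooth function
of $v$ with a simple zero at $v=0$, which is equivalent to the stated condition. \qed

\appendix

\section{The model transport equation}

The following lemma handles two merging turning points. It is related to the isochore
Morse lemma \cite{CV}, but we need the solution on both sides of the turning points.

\begin{lemma}\label{lem:A}
Let $D_\epsilon=(\epsilon-y^2)\partial_y-y$. There are continuous linear maps
$\phi\mapsto B_\phi\in C^\infty([-1,1]^2)$ and $\phi\mapsto\beta_\phi\in C^\infty([-1,1])$,
defined on $C^\infty([-1,1])$, such that
$D_\epsilon B_\phi(y,\epsilon)=\phi(y)-\beta_\phi(\epsilon)$. For $\epsilon\ge0$,
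\begin{equation}\label{eq:beta}
\beta_\phi(\epsilon)=\frac1\pi\int_0^\pi\phi(\sqrt\epsilon\cos\omega)\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
By Whitney's theorem on even functions \cite{Wh} and Seeley's extension theorem \cite{Se},
we can write $\phi(y)=\phi_e(y^2)+y\phi_o(y^2)$, where $\phi_e,\phi_o\in C^\infty([-1,1])$
depend linearly and continuously on $\phi$. Put $v=y^2$ and
\[
P_0=v\partial_v+\tfrac32,\qquad P_1=(v-\epsilon)\partial_v+\tfrac12 .
\]
These operators have the right inverses
\[
A_0\psi(v)=\int_0^1u^{\frac12}\psi(uv)\,du,\qquad
A_1\psi(v)=\int_0^1u^{-\frac12}\psi\big(\epsilon+u(v-\epsilon)\big)\,du .
\]
We look for $B_\phi=b_o(v,\epsilon)+yb_e(v,\epsilon)$. Since $D_\epsilon b_o=-2yP_1b_o$, the
choice $b_o=-\frac12A_1\phi_o$ accounts for the odd part of $\phi$. For the even part,
\[
D_\epsilon(yb_e)=2v(\epsilon-v)\partial_vb_e+(\epsilon-2v)b_e ,
\]
and the $v$-derivative of the right-hand side is $-2(P_0P_1+\frac14)b_e$. So it is enough
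to solve $(P_0P_1+\frac14)b_e=-\frac12\phi_e'$. With $K=A_1A_0$, put
\[
b_e=-\tfrac12\sum_{n\ge0}(-\tfrac14)^nK^{n+1}\phi_e' .
\]
The function $K^n\phi_e'$ is the integral of $\phi_e'(\alpha v+\alpha'\epsilon)$ against a
positive measure of mass $(4/3)^n$ on the triangle $\alpha,\alpha'\ge0$,
$\alpha+\alpha'\le1$. This measure does not depend on $(v,\epsilon)$. Since
$\frac14\cdot\frac43<1$, the series converges in $C^\infty([-1,1]^2)$, and its sum solves
the equation. Hence $\phi-D_\epsilon B_\phi$ is a smooth function $\beta_\phi$ of $\epsilon$
alone.

For $y^2<\epsilon$ we have
$D_\epsilon B=\sqrt{\epsilon-y^2}\,\partial_y(\sqrt{\epsilon-y^2}\,B)$. Integrating against
$(\epsilon-y^2)^{-1/2}$ gives \eqref{eq:beta} for $\epsilon>0$. The case $\epsilon=0$ follows
by continuity.
\end{proof}

\section{The hypergeometric potential}\label{app:hyp}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
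For $\xi\in\R$ put
\[
\eta=(1+e^{-\xi})^{-1},\qquad \varrho=\kappa_-^{-2}(1-\eta)+\kappa_+^{-2}\eta,
\]
and define $x(\xi)$ by $dx/d\xi=\sqrt\varrho$. Near $\pm\infty$ the function
$x-\xi/\kappa_\pm$ is smooth in $e^{-|\xi|}$. Call its limit $\theta_\pm^0$. It follows that
$\eta$ is a smooth coordinate on $X$. Let
\[
U=\eta(1-\eta)/\varrho,\qquad Y_0=\tfrac14U+\varrho^{-\frac14}\partial_x^2\varrho^{\frac14}.
\]
Then $Y_0\in\I$. The function $1/U=\kappa_-^{-2}/\eta+\kappa_+^{-2}/(1-\eta)$ has positive
second derivative in $\eta$ and minimum $(\kappa_-^{-1}+\kappa_+^{-1})^2$. So $U$ is a barrier.
We fix the additive constant in $x$ so that its maximum is at $x=0$.

The substitution $u=\varrho^{1/4}\psi$ turns $u''=(\Lambda^2U+Y_0-k^2)u$ into
\[
\partial_\xi^2\psi=\Big[(\Lambda^2+\tfrac14)\eta(1-\eta)
-\tfrac14\nu_-^2(1-\eta)-\tfrac14\nu_+^2\eta\Big]\psi
\]
and preserves Wronskians. If $\psi_\pm\sim e^{\pm i\nu_\pm\xi/2}$ as $\xi\to\pm\infty$, then
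$f_\pm=\kappa_\pm^{1/2}e^{\pm ik\theta_\pm^0}\varrho^{1/4}\psi_\pm$. With
$\alpha_\pm=\frac12-\frac i2(\nu_-+\nu_+)\pm i\Lambda$ we have
\[
\psi_-=\eta^{-i\nu_-/2}(1-\eta)^{-i\nu_+/2}\,{}_2F_1(\alpha_+,\alpha_-;1-i\nu_-;\eta).
\]
Let $k\ne0$. By Gauss's connection formula at $\eta=1$ \cite[Ch.~5]{Ol}, the coefficient of
$e^{-i\nu_+\xi/2}$ in $\psi_-$ as $\xi\to\infty$ is
\[
\frac{\Gamma(1-i\nu_-)\Gamma(-i\nu_+)}{\Gamma(\alpha_+)\Gamma(\alpha_-)} .
\]
Multiplying by $i\nu_+$ gives $W(\psi_-,\psi_+)=-\W(\nu_-,\nu_+,\Lambda)$. Replacing $\psi_-$ by
$\overline{\psi_-}$ amounts to replacing $\nu_-$ by $-\nu_-$. This proves the formulas for $W$
and $r$, and the case $k=0$ follows by continuity.

Finally, the left-hand side of \eqref{eq:action} equals
\[
\int_0^1\big(\lambda^2\eta(1-\eta)-E^2\varrho\big)_+^{1/2}\frac{d\eta}{\eta(1-\eta)} .
\]
Write it as half of a contour integral around the cut between the two zeros of the quadratic.
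The residues at $\infty$, $0$ and $1$ contribute $\pi\lambda$, $-\pi|E|/\kappa_-$ and
$-\pi|E|/\kappa_+$, respectively.
\end{proof}

\end{document}
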